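\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{conj}{Conjecture}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\TT}{\mathbb T}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\lcm}{\operatorname{lcm}}

\begin{document}

\title[Triangles of given diameter]{On the Laugesen--Siudeja conjecture for triangles of given diameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Laugesen and Siudeja conjectured in 2011 that among triangles of given diameter, the equilateral one minimizes the $n$-th Dirichlet eigenvalue for every $n$. They proved this for $n\leq 3$. We show that the conjecture fails for infinitely many $n$, and that it holds for almost all $n$.

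The number of failures up to $N$ grows faster than $N^{1/2}$ and is $O(N^{2/3})$. The size of the failure is unbounded, although the equilateral triangle is a strict local minimizer for each $n$. The counterexamples come from large gaps in the spectrum of the equilateral triangle, and they persist under Neumann and Robin boundary conditions.
\end{abstract}
\maketitle

\section{Introduction}

The spectrum of a triangle can be written down only for a handful of shapes, and one would like to estimate all other triangles in terms of these. For a triangle $T$, let $\lambda_1(T)<\lambda_2(T)\leq\dots$ be the eigenvalues of the Dirichlet problem
\[
\Delta u+\lambda u=0\quad\text{in } T,\qquad u=0\quad\text{on }\partial T .
\]
For the equilateral triangle $E$ of side length $1$, they have been known since Lam\'e \cite{Lame} to be
\begin{equation}\label{lame}
\frac{16\pi^2}{9}\,(\ell^2+\ell m+m^2),\qquad \ell,m\geq 1 .
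\end{equation}
Laugesen and Siudeja \cite{LS} proved that among triangles of diameter $1$, the sum $\lambda_1+\dots+\lambda_n$ is smallest for $E$, for every $n$. They proved the same for each of $\lambda_1,\lambda_2,\lambda_3$ separately, the first case going back to P\'olya and Szeg\H{o}, and proposed:

\begin{conj}[{\cite[Conjecture 1.3]{LS}}]
If $T$ is a triangle of diameter $1$, then $\lambda_n(T)\geq\lambda_n(E)$ for all $n\geq 1$.
\end{conj}

Several of their conjectures on the lowest eigenvalues of triangles have recently been settled, see \cite{ELM, DSZ}, but to our knowledge this one has not been decided for any $n\geq 4$. Weyl's law supports it: a non-equilateral $T$ of diameter $1$ has smaller area than $E$, so for fixed $T$ the inequality holds for all large $n$.

In the first part of the paper we disprove the conjecture. Set
\[
\delta_n:=\lambda_n(E)-\inf\{\lambda_n(T): T\text{ a triangle of diameter }1\}\geq 0 .
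\]
We call $n$ \emph{exceptional} if $\delta_n>0$, and write $\cE(N)$ for the number of exceptional $n\leq N$.

\begin{thm}\label{thm:false}
There are infinitely many exceptional indices. More precisely:
\begin{enumerate}
\item $\cE(N)/\sqrt N\to\infty$ as $N\to\infty$.
\item $\delta_n\gg\log n$ for infinitely many $n$.
\item There is $\theta_0<\pi/3$ such that for every $\theta\in(\theta_0,\pi/3)$, the triangle $T$ with two unit sides enclosing the angle $\theta$ satisfies $\lambda_n(T)<\lambda_n(E)$ for some $n\asymp(\pi/3-\theta)^{-1}$.
\end{enumerate}
\end{thm}

The same happens for other boundary conditions. Let $\lambda_n^\sigma(T)$ be the eigenvalues for the Robin condition $\partial u/\partial\nu+\sigma u=0$, with $\nu$ the outward normal.

\begin{thm}\label{thm:robin}
For each fixed $\sigma\geq 0$, Theorem~\ref{thm:false} remains true with $\lambda_n$ replaced throughout by $\lambda_n^\sigma$, the constants now depending on $\sigma$.
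\end{thm}

In the Neumann case $\sigma=0$, the equilateral triangle was known not to be optimal for $n=2$ and, numerically, for $n=4$; see Laugesen, Pan and Son \cite{LPS}.

The idea behind these theorems is taken from the work of Rudnick and Wigman \cite{RW} on the Robin spectrum of the equilateral triangle. They show that the Robin eigenvalues stay within a bounded distance of the Neumann ones, which have the arithmetic form \eqref{lame} with $\ell,m\geq0$. Congruences create arbitrarily large gaps between such numbers, and a bounded perturbation cannot carry an eigenvalue across a large gap \cite[\S 5, \S 7.3]{RW}. We apply this to a change of shape: near the energy $\lambda$, a deformation of size $O(1/\lambda)$ is a bounded perturbation.

Closing the apex angle of $E$ while keeping two unit sides reduces the area, but it lengthens the altitude. So waves bouncing along the altitude lose energy, while most others gain. In general this need not lower any of the \emph{ordered} eigenvalues, since the rising ones overtake the falling ones. But if the falling ones start at the top of a large gap, nothing can overtake them from below. Waves of this kind, localized near a periodic orbit of a slightly deformed integrable billiard, are familiar in physics; see \cite{PNZ} and \cite[\S 3.1.4]{Zaitsev}.

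In the second part of the paper we show how much of the conjecture survives. First, no counterexample can be found by fixing $n$ and perturbing the equilateral triangle.

\begin{thm}\label{thm:local}
For each $n$, we have $\lambda_n(T)>\lambda_n(E)$ for all non-equilateral triangles $T$ of diameter $1$ whose angles are sufficiently close to $\pi/3$.
\end{thm}

Second, the conjecture is true for a set of indices of density one.

\begin{thm}\label{thm:almost all}
For all but $O(N^{2/3})$ indices $n\leq N$, we have $\lambda_n(T)>\lambda_n(E)$ for every non-equilateral triangle $T$ of diameter $1$. In particular $\cE(N)\ll N^{2/3}$. Moreover, $\delta_n\ll n^{1/3}$ for all $n$.
\end{thm}

This contrasts with the problem for general planar domains of given diameter, where Bogosel, Henrot and Lucardesi \cite{BHL} found that the disk is a local minimizer for only finitely many $n$. We do not determine the exact order of $\cE(N)$, nor the first exceptional index.

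For Theorem~\ref{thm:almost all} we show that, at energy $\lambda$, a deformation of size $M/\lambda$ with $M\ll\sqrt\lambda$ pushes the spectrum up by at least $M/4$, apart from $O(\sqrt{1+M})$ eigenvalues attached to finitely many periodic directions. This occupies Sections~\ref{sec:overview} and~\ref{sec:normal form}.

\section{Background on equilateral and isosceles triangles}

\subsection{Eigenfunctions}
We write $z=(x,y)$ and $h=\sqrt3/2$, and place the vertices of $E$ at $(0,0)$ and $(\pm\frac12,h)$. Let $R$ be the rotation by $2\pi/3$ about the origin, let $S(x,y)=(x,-y)$, and let $W$ be the group of order $6$ that they generate. The reflections in the sides of $E$ generate $W\ltimes\Gamma$, where $\Gamma$ is the lattice spanned by $(\frac32,\pm h)$. The six triangles $wE$, $w\in W$, tile the torus $\TT=\R^2/\Gamma$.

We call a function on $\TT$ \emph{odd} if $u\circ w=\det(w)u$ for all $w\in W$, and \emph{even} if $u\circ w=u$ for all $w\in W$. Restriction to $E$ identifies the odd functions in $H^1(\TT)$ with $H^1_0(E)$, and the even ones with $H^1(E)$. The characters of $\TT$ are $e^{ik\cdot z}$, with $k$ in the lattice $\Gamma^*$ of vectors
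\[
k=\Big(\frac{2\pi}{3}(\ell-m),\ \frac{2\pi}{\sqrt3}(\ell+m)\Big),\qquad \ell,m\in\Z ,
\]
for which $|k|^2=\frac{16\pi^2}{9}(\ell^2+\ell m+m^2)$. Let $\Gamma^*_+$ be the part with $\ell,m\geq1$. An orthogonal basis of Dirichlet eigenfunctions, with eigenvalues $|k|^2$, is
\[
e_k(z)=\sum_{w\in W}\det(w)\,e^{i\,wk\cdot z},\qquad k\in\Gamma^*_+ .
\]
For the Neumann problem one omits $\det(w)$ and allows $\ell,m\geq 0$.

The classical lattice point estimate for an ellipse, with remainder $O(\lambda^{1/3})$ (see \cite{Huxley}), gives after removing the points on the three mirrors of $W$
\begin{equation}\label{weyl}
\cN(\lambda):=\#\{n:\lambda_n(E)<\lambda\}=\frac{|E|}{4\pi}\lambda-\frac{3}{4\pi}\sqrt\lambda+O(\lambda^{1/3}),
\end{equation}
where $|E|=\sqrt3/4$ is the area. In the Neumann case the second term changes sign.

\subsection{Reduction to one parameter}\label{sec:reduction}
We follow \cite[\S\S 3--4]{LS}. For $0<\theta<\pi/3$ put
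\[
t=1-\frac{3}{4\cos^2(\theta/2)}\in\Big(0,\frac14\Big),
\]
so that $t\asymp\pi/3-\theta$. Let $T_t$ be the triangle with two unit sides enclosing the angle $\theta$. It has diameter $1$ and area
\begin{equation}\label{area}
|T_t|=\frac{\sqrt{1-4t}}{1-t}\,|E|\leq(1-t)|E| .
\end{equation}
If $T$ has diameter $1$ and smallest angle $\theta<\pi/3$, then extending its second longest side to length $1$ produces $T_t$. By domain monotonicity,
\begin{equation}\label{monotone}
\lambda_n(T)\geq\lambda_n(T_t).
\end{equation}

Write $\|u\|$ for the norm in $L^2(E)$, and
\[
X[u]=\|u_x\|^2,\qquad Y[u]=\|u_y\|^2,\qquad Q=X+Y,\qquad B=3X-Y .
\]
The map $(x,y)\mapsto(2x\sin\frac\theta2,\ \frac yh\cos\frac\theta2)$ takes $E$ to $T_t$. Hence the $\lambda_n(T_t)$ are the eigenvalues of the form
\[
Q_t=\frac{1-t}{1-4t}\,X+(1-t)\,Y
\]
on $H^1_0(E)$. Comparing coefficients gives
\begin{align}
Q_t&\geq Q+tB\geq(1-t)Q, && 0<t<1/4,\label{lower}\\
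Q_t&\leq(1-t)Q+5tX, && 0<t\leq1/16.\label{upper}
\end{align}

\section{Exceptional indices: Proof of Theorem~\ref{thm:false}}

We work near the energies
\[
\Lambda_p:=\Big(\frac{2\pi p}{h}\Big)^2=\frac{16\pi^2}{9}\cdot3p^2,\qquad p=1,2,\dots,
\]
at which the altitude of $E$ contains exactly $p$ wavelengths.

\subsection{Large gaps below $\Lambda_p$}
For an integer $K\geq 1$, call $p$ \emph{$K$-good} if none of $3p^2-1,\dots,3p^2-K$ has the form $\ell^2+\ell m+m^2$. In that case $E$ has no Dirichlet or Neumann eigenvalue in $(\Lambda_p-K,\Lambda_p)$. The next lemma adapts the congruence constructions of \cite{Richards} and \cite[\S 5]{RW} so that the gap ends at a number $3p^2$.

\begin{lem}\label{lem:gaps}
Every positive multiple of $\lcm(1,\dots,K)$ is $K$-good. The $K$-good integers have density one.
\end{lem}

\begin{proof}
A prime $q\equiv2\bmod3$ divides a positive integer $\ell^2+\ell m+m^2$ to an even power \cite[Chapter 9.1]{IR}. If $j\mid p$, then $3p^2-j=js$ with $s=3j(p/j)^2-1$. Since $s>0$ and $s\equiv2\bmod3$, some prime $q\equiv2\bmod3$ divides $s$ to an odd power. As $s$ is coprime to $j$, the first claim follows.

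For the second, fix $j\leq K$ and let $q\equiv-1\bmod 12j$ be prime. Then $q\equiv2\bmod3$, and $3j$ is a nonzero square modulo $q$ by quadratic reciprocity. So $3p^2\equiv j\bmod q$ has two simple roots, and there are $2(q-1)$ classes $p\bmod q^2$ for which $q$ divides $3p^2-j$ exactly once. By the Chinese Remainder Theorem, the set of $p$ for which $3p^2-j$ is represented has upper density at most
\[
\prod_{q\equiv-1\bmod 12j}\Big(1-\frac{2(q-1)}{q^2}\Big).
\]
This product is zero, since $\sum1/q$ diverges by Dirichlet's theorem.
\end{proof}

\subsection{Waves along the altitude}

\begin{lem}\label{lem:waves}
For each $r\geq1$ there is $C_r\geq 1$ with the following property. For every $p\geq 1$ there is an $r$-dimensional space $\mathcal U_p\subset H^1_0(E)$, orthogonal to all eigenfunctions with eigenvalue less than $\Lambda_p$, on which
\[
Q[u]\leq(\Lambda_p+C_r)\|u\|^2,\qquad X[u]\leq\Big(\frac{\Lambda_p}{20}+C_r\Big)\|u\|^2 .
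\]
\end{lem}

\begin{proof}
Let $\rho=10^{-3}$ and fix an $r$-dimensional space $\mathcal G\subset C_c^\infty(-\rho,\rho)$. Extend each $g\in\mathcal G$ with period $3/2$, and write $|g|_2$ for its $L^2$ norm over one period. As $\mathcal G$ has finite dimension,
\begin{equation}\label{finite dim}
\sup|g|+|g'|_2+|g''|_2\ll_r|g|_2 .
\end{equation}
Put $\kappa=2\pi p/h$ and $(x_j,y_j)=R^jz$, and define
\[
u_g(z)=\sum_{j=0}^2g(x_j)\sin\kappa y_j,\qquad \mathcal U_p=\{u_g:g\in\mathcal G\}.
\]
The function $g(x)\sin\kappa y$ is $\Gamma$-periodic and changes sign under $S$, so $u_g$ is odd. All its frequencies are rotations of vectors $(k_x,\pm\kappa)$, so they satisfy $|k|^2\geq\kappa^2=\Lambda_p$. This gives the orthogonality.

On $E$ we have $|x_j|\leq1$, so $g(x_j)$ and its derivatives vanish there unless $|x_j|<\rho$. Chords of $E$ have length at most $1$, hence
\begin{equation}\label{chords}
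\|f(x_j)\|\leq|f|_2,\qquad f=g',g'',\quad j=0,1,2 .
\end{equation}
For $j=1,2$ we have $x_j=-x/2\mp hy$. Since $|x|\leq y/\sqrt3$ on $E$, we get $|x_j|\geq y/\sqrt3$. So these two terms of $u_g$ are supported in the tip $E\cap\{y\leq\sqrt3\rho\}$, which is an equilateral triangle of side $2\rho$. Therefore
\begin{equation}\label{tip}
\|g(x_j)\|^2\leq2\rho\,|g|_2^2,\qquad j=1,2 .
\end{equation}
The rectangle $|x|<\rho$, $\sqrt3\rho<y<h$ lies in $E$, and on it $u_g=g(x)\sin\kappa y$. Thus
\begin{equation}\label{mass}
\|u_g\|^2\geq\Big(\frac h2-\sqrt3\rho\Big)|g|_2^2\geq\frac25\,|g|_2^2 .
\end{equation}
In particular $\dim\mathcal U_p=r$.

Now $(\Delta+\Lambda_p)u_g=u_{g''}$, so by \eqref{chords}
\[
Q[u_g]-\Lambda_p\|u_g\|^2\leq3|g''|_2\|u_g\| .
\]
With \eqref{finite dim} and \eqref{mass} this gives the first bound. When we differentiate $u_g$ in $x$, the factor $\kappa$ appears only in the terms $j=1,2$, for which $|\partial y_j/\partial x|=h$. By \eqref{chords} and \eqref{tip},
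\[
\|\partial_xu_g\|\leq2|g'|_2+2h\kappa\sqrt{2\rho}\,|g|_2 .
\]
Hence $X[u_g]\leq8|g'|_2^2+12\rho\Lambda_p|g|_2^2\leq(C_r+30\rho\Lambda_p)\|u_g\|^2$, and $30\rho<1/20$.
\end{proof}

\subsection{Passing to the ordered eigenvalues}

\begin{prop}\label{prop:descent}
For each $r\geq1$ there is $M_r\geq 1$ with the following property. Suppose that $M\geq M_r$, that $p$ is $K$-good for some $K\geq10M$, and that $t:=M/\Lambda_p\leq1/16$. Then
\[
\lambda_n(T_t)\leq\lambda_n(E)-\frac M4\qquad\text{for}\quad\cN(\Lambda_p)<n\leq\cN(\Lambda_p)+r .
\]
\end{prop}

\begin{proof}
Take $M_r=8C_r$ and write $\Lambda=\Lambda_p$. Let $\mathcal V$ be the span of the eigenfunctions of $E$ with eigenvalue less than $\Lambda$. It has dimension $\cN(\Lambda)$, and it is orthogonal to $\mathcal U_p$ both in $L^2$ and with respect to $Q$. For $u\in\mathcal U_p$ and $v\in\mathcal V$ we have $X[u+v]\leq2X[u]+2Q[v]$, so \eqref{upper} gives
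\begin{equation}\label{split}
Q_t[u+v]\leq(1-t)Q[u]+10tX[u]+(1+9t)Q[v].
\end{equation}
By Lemma~\ref{lem:waves},
\[
(1-t)Q[u]+10tX[u]\leq\Big(\Lambda-\frac M2+2C_r\Big)\|u\|^2\leq\Big(\Lambda-\frac M4\Big)\|u\|^2 .
\]
Because of the gap below $\Lambda$,
\[
(1+9t)Q[v]\leq(1+9t)(\Lambda-10M)\|v\|^2\leq(\Lambda-M)\|v\|^2 .
\]
So the Rayleigh quotient of $Q_t$ is at most $\Lambda-M/4$ on $\mathcal U_p\oplus\mathcal V$. By the min-max principle, $\lambda_n(T_t)\leq\Lambda-M/4$ for $n\leq\cN(\Lambda)+r$. On the other hand $\lambda_n(E)\geq\Lambda$ for $n>\cN(\Lambda)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:false}]
(1) Fix $r$ and take $M=M_r$. By Lemma~\ref{lem:gaps} and Proposition~\ref{prop:descent}, the $r$ indices following $\cN(\Lambda_p)$ are exceptional for a set of $p$ of density one. By \eqref{weyl},
\[
\cN(\Lambda_p)=\frac{\pi}{\sqrt3}\,p^2-\sqrt3\,p+O(p^{2/3}),
\]
so these blocks are disjoint for large $p$. Hence $\liminf\cE(N)/\sqrt N\geq r(\sqrt3/\pi)^{1/2}$, and $r$ is arbitrary.

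(2) For large $K$ take $p=\lcm(1,\dots,K)$, $M=K/10$ and $n=\cN(\Lambda_p)+1$. Then $\delta_n\geq K/40$, while $\log n\ll\log p\ll K$ by Chebyshev's bound.

(3) Fix an integer $K\geq40M_1$ and let $p_0=\lcm(1,\dots,K)$. For every sufficiently small $t>0$ there is an integer $s\geq0$ such that $p=2^sp_0$ satisfies $M:=t\Lambda_p\in[M_1,4M_1)$. Then $\lambda_n(T_t)<\lambda_n(E)$ for $n=\cN(\Lambda_p)+1\asymp1/t$.
\end{proof}

\section{Neumann and Robin conditions: Proof of Theorem~\ref{thm:robin}}

It suffices to prove Proposition~\ref{prop:descent} for $\lambda_n^\sigma$, with $\cN$ now the Neumann counting function and $M_r$ depending on $\sigma$. The deduction of the theorem is then unchanged. Write $\Lambda=\Lambda_p$, and let $\mathcal V$ be the span of the Neumann eigenfunctions with eigenvalue less than $\Lambda$. Because of the gap,
\[
Z[v]:=\Lambda\|v\|^2-Q[v]\geq10M\|v\|^2,\qquad v\in\mathcal V .
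\]
The gap also controls boundary values.

\begin{lem}\label{lem:trace}
For $v\in\mathcal V$ we have $\int_{\partial E}|v|^2\ll M^{-1/2}Z[v]$, with an absolute implied constant.
\end{lem}

\begin{proof}
Expand the even extension as $v=\sum\widehat v(k)e^{ik\cdot z}$. Here and below $k$ runs over $\Gamma^*$ with $|k|^2\leq\Lambda-10M$. The segment $[0,3]\times\{0\}$ consists of one image under $W\ltimes\Gamma$ of each side of $E$. By Parseval and Cauchy--Schwarz,
\[
\begin{split}
\int_{\partial E}|v|^2&=3\sum_{k_x}\Big|\sum_{k_y}\widehat v(k)\Big|^2\\
&\leq3\sum_{k_x}\Big(\sum_{k_y}\frac1{\Lambda-|k|^2}\Big)\sum_{k_y}(\Lambda-|k|^2)|\widehat v(k)|^2 .
\end{split}
\]
Fix $k_x$ and put $s=(\Lambda-k_x^2)^{1/2}$. Then $\Lambda-|k|^2\geq(s-|k_y|)^2$, and the $k_y$ are spaced more than $1$ apart. So the sum in parentheses is at most $2\sum_{j\geq0}1/\max(10M,j^2)\ll M^{-1/2}$. What remains is a constant multiple of $Z[v]$.
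\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:robin}]
Replace the sine by a cosine in the definition of $u_g$. Then $u_g$ is even, and the proof of Lemma~\ref{lem:waves} gives its Neumann version. Moreover $\int_{\partial E}|u|^2\ll_r\|u\|^2$ on $\mathcal U_p$, by \eqref{finite dim} and \eqref{mass}.

For $t\leq1/16$ the sides of $T_t$ have length at most $1$, and $|T_t|\geq|E|/2$. So the Robin form of $T_t$, transplanted to $E$, is at most $Q_t[f]+2\sigma\int_{\partial E}|f|^2$. We therefore have to add $4\sigma\int_{\partial E}(|u|^2+|v|^2)$ to the right side of \eqref{split}. The term with $u$ only increases $C_r$. For $v$, Lemma~\ref{lem:trace} shows that when $M$ is large in terms of $\sigma$,
\[
(1+9t)Q[v]+4\sigma\int_{\partial E}|v|^2\leq(\Lambda+9M)\|v\|^2-\frac{19}{20}Z[v]\leq\Big(\Lambda-\frac M2\Big)\|v\|^2 .
\]
Hence $\lambda_n^\sigma(T_t)\leq\Lambda-M/4$ for $n\leq\cN(\Lambda)+r$, whereas $\lambda_n^\sigma(E)\geq\lambda_n^0(E)\geq\Lambda$ for $n>\cN(\Lambda)$.
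\end{proof}

\section{Local minimality: Proof of Theorem~\ref{thm:local}}

From now on we consider only the Dirichlet problem.

\begin{lem}\label{lem:positive}
The form $B=3X-Y$ is positive definite on every eigenspace of $E$.
\end{lem}

\begin{proof}
It suffices to treat a real eigenfunction $u\neq0$, with eigenvalue $\lambda$. Identify $\R^2$ with $\C$, and put $\omega=e^{2\pi i/3}$ and $D=\partial_x-i\partial_y$. Then
\begin{equation}\label{B complex}
B[u]=Q[u]+2\re\int_E(Du)^2 .
\end{equation}
The rotation of $E$ about its centre is $\tau(z)=\omega z+z_1$, where $z_1=(\frac12,h)$. Since $wz_1-z_1\in\Gamma$ for all $w\in W$, we have
\[
e_k\circ\tau=e^{ik\cdot z_1}e_k=\omega^{m-\ell}e_k .
\]
Now $\ell^2+\ell m+m^2\equiv(m-\ell)^2\bmod3$. So on a given eigenspace, $\tau$ either acts trivially or has only the eigenvalues $\omega,\bar\omega$. Note also that $f\circ\tau=\omega^jf$ implies $(Df)\circ\tau=\omega^{j-1}Df$.

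In the first case $\int_E(Du)^2=0$, so $B[u]=Q[u]>0$.

In the second case $u=v+\bar v$, where $v$ is an eigenfunction with $v\circ\tau=\omega v$. Then $Q[u]=2Q[v]$. The rotation fixes $Dv$ and multiplies $D\bar v$ by $\omega$, so $\int_E(Du)^2=\int_E(Dv)^2$. As $v$ vanishes on $\partial E$, integration by parts gives $Q[v]=\int_E|Dv|^2$. Thus \eqref{B complex} becomes
\[
B[u]=4\int_E(\re Dv)^2 .
\]
Suppose that this vanishes. Then $Dv=i\phi$, where $\phi$ is a real trigonometric polynomial with $\Delta\phi+\lambda\phi=0$. Applying $\partial_x+i\partial_y$ gives $-\lambda v=i(\phi_x+i\phi_y)$, so $\nabla\phi=0$ on $\partial E$. The derivative of $\phi$ in the direction of a side is then an analytic solution of the same equation, with zero Cauchy data on that side. Hence it vanishes identically. Using two sides we get $\nabla\phi\equiv0$, so $v=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
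Since $|B|\leq3Q$, analytic perturbation theory \cite[Chapter VII, \S 4]{Kato} applies to $Q+tB$. The eigenvalue branches starting at $\lambda_n(E)$ are analytic in $t$, and their slopes at $t=0$ are the eigenvalues of $B$ on the corresponding eigenspace. These are positive by Lemma~\ref{lem:positive}. So the $n$-th eigenvalue of $Q+tB$ exceeds $\lambda_n(E)$ for small $t>0$, and we conclude by \eqref{lower} and \eqref{monotone}.
\end{proof}

\section{Almost all indices: overview of the proof of Theorem~\ref{thm:almost all}}\label{sec:overview}

\subsection{The key proposition}

\begin{prop}\label{prop:count}
There are a finite set $\Xi\subset\Gamma^*\setminus\{0\}$ and constants $t_0,\lambda_0,C>0$ such that for $0<t\leq t_0$, $\lambda\geq\lambda_0$ and $M=t\lambda$,
\[
\#\{n:\lambda_n(T_t)\leq\lambda\}\leq\cN\Big(\lambda-\frac M4\Big)+\#\cR(\lambda,M).
\]
Here $\cR(\lambda,M)$ is the set of $k\in\Gamma^*$ such that
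\[
\big||k|^2-\lambda\big|\leq CM\quad\text{and}\quad|k\cdot\xi|\leq C\sqrt{1+M}\ \text{ for some }\xi\in\Xi .
\]
\end{prop}

\subsection{Proof of Theorem~\ref{thm:almost all} assuming Proposition~\ref{prop:count}}

\begin{proof}
Call $n$ \emph{bad} if $\lambda_n(T)\leq\lambda_n(E)$ for some non-equilateral triangle $T$ of diameter $1$. Let $n$ be large and bad, and put $\lambda=\lambda_n(E)$. For any such $T$, let $t$ be the parameter of \S\ref{sec:reduction}, so that $\lambda_n(T_t)\leq\lambda$ by \eqref{monotone}. We first bound $M=t\lambda$.

P\'olya \cite{Polya} proved that $\lambda_n(\Omega)\geq4\pi n/|\Omega|$ for any domain $\Omega$ that tiles the plane, in particular for any triangle. With \eqref{area} this gives
\[
\cN(\lambda)<n\leq(1-t)\frac{|E|}{4\pi}\lambda ,
\]
and so $M\ll\sqrt\lambda$ by \eqref{weyl}. In particular $t\leq t_0$, and Proposition~\ref{prop:count} yields
\begin{equation}\label{bad index}
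n-\cN\Big(\lambda-\frac M4\Big)\leq\#\cR(\lambda,M).
\end{equation}
If $k\in\cR(\lambda,M)$, then its component along some $\xi\in\Xi$ is $O(\sqrt{1+M})$. The square of the perpendicular component is then $\lambda+O(\sqrt\lambda)$, so that component is $\pm\sqrt\lambda+O(1)$. Hence $\#\cR(\lambda,M)\ll\sqrt{1+M}$. Since $n>\cN(\lambda)$, we obtain from \eqref{bad index} and \eqref{weyl} that $M\ll\lambda^{1/3}+\sqrt{1+M}$, that is,
\begin{equation}\label{M small}
M\ll\lambda^{1/3}.
\end{equation}
By \eqref{monotone} and \eqref{lower} we have $\lambda_n(T)\geq(1-t)\lambda=\lambda-M$. This proves $\delta_n\ll n^{1/3}$.

We now count the bad $n$ with $\lambda_n(E)\in[x,2x)$, for large $x$. For each of them choose one value $M(n)$ as above. For $U=1,2,4,\dots$, let $\mathcal B_U$ consist of those with $U\leq1+M(n)<2U$. By \eqref{M small}, only $U\ll x^{1/3}$ occur.

Fix $U$ and cover $[x,2x)$ by disjoint intervals of length $U/8$. For one such interval $I$, consider the $n'\in\mathcal B_U$ with $\lambda_{n'}(E)\in I$. Suppose there are some, and let $n$ be the largest. All of them satisfy
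\[
\lambda_{n'}(E)\geq\lambda_n(E)-M(n)/4 .
\]
For $U\geq2$ this holds because $M(n)\geq U/2$, and for $U=1$ because distinct numbers \eqref{lame} differ by more than $1/8$. Hence they all lie in the range $\cN(\lambda_n(E)-M(n)/4)<n'\leq n$. By \eqref{bad index}, their number is at most the size of the set $\cR_I:=\cR(\lambda_n(E),M(n))$.

If $k\in\cR_I$ then $|k|^2$ is within $O(U)$ of $I$, so each $k$ belongs to $O(1)$ of the sets $\cR_I$. All these sets lie in a union of $\#\Xi$ rectangles of length $O(\sqrt x)$ and width $O(\sqrt U)$. Therefore
\[
\#\mathcal B_U\leq\sum_I\#\cR_I\ll\sqrt{xU}.
\]
Summing over $U\ll x^{1/3}$ gives $O(x^{2/3})$ bad indices with $\lambda_n(E)\in[x,2x)$. Since $\lambda_n(E)\asymp n$, a dyadic sum over $x$ completes the proof.
\end{proof}

\section{Proof of Proposition~\ref{prop:count}}\label{sec:normal form}

On the torus, $B$ is a form with piecewise constant coefficients, whose average is $Q$. We bound it below by a form with finitely many frequencies, and then remove the oscillating part by a unitary conjugation, away from the resonant $k$. This last step is a simple instance of the gauge transform used for periodic operators; see for example \cite{PS}.

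\subsection{Reduction to finitely many frequencies}
For a function $F$ on $\TT$ with values in the real symmetric $2\times2$ matrices, write
\[
F[u]=\frac16\int_\TT\langle F\nabla u,\nabla u\rangle .
\]
We call $F$ \emph{equivariant} if $F(wz)=wF(z)w^{-1}$ for all $w\in W$.

\begin{lem}\label{lem:minorant}
There is an equivariant trigonometric polynomial $F$ of mean zero such that $B[u]\geq\frac12Q[u]+F[u]$ for all odd $u\in H^1(\TT)$.
\end{lem}

\begin{proof}
Let $F_0$ equal $w\operatorname{diag}(3,-1)w^{-1}$ on $wE$. Then $B[u]=F_0[u]$ for odd $u$. Also $F_0+I\geq0$, and the six values of $F_0$ have average $I$. Choose a continuous even $\chi:\TT\to[0,1]$, of mean at least $0.9$, that vanishes near the edges of the tiling. Then $F_1=\chi(F_0+I)-I$ is continuous and equivariant, $F_1\leq F_0$, and the mean of $F_1$ is at least $0.8I$.

Approximate $F_1$ uniformly, to within $0.1$ in operator norm, by a trigonometric polynomial $F_2$. After averaging over $W$ we may take $F_2$ equivariant. Its mean is at least $0.7I$. Let $F$ be $F_2$ minus its mean. Then $F_0\geq F_2-0.1I\geq F+\frac12I$.
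\end{proof}

Fix this $F$ and write $F(z)=\sum_{\xi\in\Xi}\widehat F(\xi)e^{i\xi\cdot z}$, with $\Xi\subset\Gamma^*\setminus\{0\}$ finite and $W$-invariant. In the rest of this section, implied constants depend only on $F$.

\subsection{Cutting out the resonances}
Put $J=L\sqrt{1+M}$, where the constant $L\geq\max_{\xi\in\Xi}|\xi|^2$ will be chosen below. We take $t_0$ small and $\lambda_0$ large in terms of $L$ and $F$, so that in particular $J\leq\sqrt\lambda$. Let $\varphi$ equal $0$ on $(-\infty,1]$, equal $1$ on $[2,\infty)$, and be linear in between. Define
\[
\psi(k)=\varphi\Big(4-\frac{|k|^2}{\lambda}\Big)\prod_{\xi\in\Xi}\varphi\Big(\frac{|k\cdot\xi|}{J}\Big),\qquad k\in\R^2 .
\]
This function is $W$-invariant, takes values in $[0,1]$, and has Lipschitz constant $O(1/J)$. On its support, $|k|^2\leq3\lambda$ and $|k\cdot\xi|\geq J$ for all $\xi\in\Xi$. It equals $1$ if $|k|^2\leq2\lambda$ and $|k\cdot\xi|\geq2J$ for all $\xi\in\Xi$.

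We use the same letter for a function of $k$ and for the corresponding Fourier multiplier. With $C_1=8\|F\|_\infty^2$, we have for odd $u$
\[
\begin{split}
\big|F[u]-F[\psi u]\big|&\leq2\|F\|_\infty\,Q[u]^{1/2}\,Q[(1-\psi)u]^{1/2}\\
&\leq\frac18Q[u]+C_1Q[(1-\psi)u].
\end{split}
\]
Together with \eqref{lower} and Lemma~\ref{lem:minorant}, this shows that on odd functions $Q_t$ is bounded below by the form of the operator $H+G$, where
\begin{gather*}
H(k)=\alpha|k|^2-V(k),\qquad\alpha=1+\frac{3t}{8},\\
V(k)=C_1t\,|k|^2(1-\psi(k))^2,\qquad G=t\,\psi\,(-\operatorname{div}F\nabla)\,\psi .
\end{gather*}
These operators act on $L^2(\TT)$ and commute with $W$.

\subsection{Removing the oscillating part}

\begin{lem}\label{lem:gauge}
If $L$ is large enough in terms of $F$, there is a skew-adjoint operator $A$ of finite rank, commuting with $W$, such that
\[
\big\|e^A(H+G)e^{-A}-H\big\|\leq\frac M{16}.
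\]
\end{lem}

\begin{proof}
We have $Ge^{ik\cdot z}=\sum_{\xi\in\Xi}\gamma_\xi(k)e^{i(k+\xi)\cdot z}$, where
\[
\gamma_\xi(k)=t\,\psi(k)\psi(k+\xi)\;(k+\xi)\cdot\widehat F(\xi)k .
\]
On $\R^2$, the function $\gamma_\xi$ is $O(M)$ and has Lipschitz constant $O(M/J+t\sqrt\lambda)=O(M/J)$. On its support,
\[
\big||k+\xi|^2-|k|^2\big|\geq2J-|\xi|^2\geq J .
\]
Define $Ae^{ik\cdot z}=\sum_{\xi\in\Xi}a_\xi(k)e^{i(k+\xi)\cdot z}$, where
\[
a_\xi(k)=\frac{\gamma_\xi(k)}{\alpha\,(|k+\xi|^2-|k|^2)}
\]
on the support of $\gamma_\xi$, and $a_\xi(k)=0$ elsewhere. The function $1/s$ on $|s|\geq J$ extends to $\R$ with bound $1/J$ and Lipschitz constant $1/J^2$. So $a_\xi$ is $O(M/J)$ and has Lipschitz constant $O(M/J^2)$.

Since $G$ is self-adjoint and commutes with $W$, the operator $A$ is skew-adjoint and commutes with $W$. By construction $[A,\alpha|k|^2]=-G$. Both $A$ and $G$ preserve the finite-dimensional space spanned by the $e^{ik\cdot z}$ with $|k|^2\leq3\lambda$, and vanish on its orthogonal complement. We may therefore differentiate to get
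\[
\frac{d}{ds}\,e^{sA}(H+sG)e^{-sA}=e^{sA}\big(s[A,G]-[A,V]\big)e^{-sA}.
\]
Integrating over $0\leq s\leq1$, we see that the norm in the lemma is at most $\|[A,G]\|+\|[A,V]\|$.

Each of these commutators is a sum of $O(1)$ weighted shifts in $k$. For $[A,G]$ the weights are
\[
a_\xi(k+\eta)\gamma_\eta(k)-a_\xi(k)\gamma_\eta(k+\xi)\ll\frac M{J^2}\cdot M+\frac MJ\cdot\frac MJ,\qquad\xi,\eta\in\Xi .
\]
For $[A,V]$ they are $a_\xi(k)(V(k)-V(k+\xi))$. These vanish unless both $k$ and $k+\xi$ lie in the disk $|k|^2\leq3\lambda$, where $V$ has Lipschitz constant $O(M/J)$. So both norms are $O(M^2/J^2)=O(M/L^2)$, and it remains to take $L$ large.
\end{proof}

\subsection{Counting eigenvalues}

\begin{proof}[Proof of Proposition~\ref{prop:count}]
On odd functions, the eigenvalues of $H$ are the numbers $H(k)$, $k\in\Gamma^*_+$. By Lemma~\ref{lem:gauge} and the min-max principle,
\[
\#\{n:\lambda_n(T_t)\leq\lambda\}\leq\#\Big\{k\in\Gamma^*_+:H(k)\leq\lambda+\frac M{16}\Big\}.
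\]
At most $\cN(\lambda-M/4)$ of the $k$ on the right have $|k|^2<\lambda-M/4$. Let $k$ be one of the others. Since $H(k)\geq(1-C_1t)|k|^2$ and $t_0$ is small,
\[
\lambda-\frac M4\leq|k|^2\leq\lambda+O(M)\leq2\lambda .
\]
If $|k\cdot\xi|\geq2J$ for all $\xi\in\Xi$, then $\psi(k)=1$ and
\[
H(k)=\alpha|k|^2\geq\Big(1+\frac{3t}8\Big)\Big(1-\frac t4\Big)\lambda>\lambda+\frac M{16},
\]
which is excluded. Hence $|k\cdot\xi|<2L\sqrt{1+M}$ for some $\xi\in\Xi$, and so $k\in\cR(\lambda,M)$ for a suitable constant $C$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BHL} B. Bogosel, A. Henrot and I. Lucardesi, \emph{Minimization of the eigenvalues of the Dirichlet-Laplacian with a diameter constraint}, SIAM J. Math. Anal. 50 (2018).

\bibitem{DSZ} G. Dai, Y. Sun and Y. Zhang, \emph{Neumann eigenvalues of isosceles triangles: monotonicity and asymptotics}, arXiv:2609.28880.

\bibitem{ELM} R. Endo, X. Liu and P. Mariano, \emph{Sharp Dirichlet eigenvalue inequalities on triangles}, arXiv:2605.04331.

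\bibitem{Huxley} M. N. Huxley, \emph{Area, Lattice Points, and Exponential Sums}, Oxford University Press, 1996.

\bibitem{IR} K. Ireland and M. Rosen, \emph{A Classical Introduction to Modern Number Theory}, 2nd ed., Springer, 1990.

\bibitem{Kato} T. Kato, \emph{Perturbation Theory for Linear Operators}, 2nd ed., Springer, 1976.

\bibitem{Lame} G. Lam\'e, \emph{M\'emoire sur la propagation de la chaleur dans les poly\`edres}, J. \'Ecole Polytechnique 22 (1833), 194--251.

\bibitem{LPS} R. S. Laugesen, Z. C. Pan and S. S. Son, \emph{Neumann eigenvalue sums on triangles are (mostly) minimal for equilaterals}, arXiv:1102.0071.

\bibitem{LS} R. S. Laugesen and B. A. Siudeja, \emph{Dirichlet eigenvalue sums on triangles are minimal for equilaterals}, Comm. Anal. Geom. 19 (2011), 855--885; arXiv:1008.1316.

\bibitem{PS} L. Parnovski and A. V. Sobolev, \emph{Bethe--Sommerfeld conjecture for periodic operators with strong perturbations}, Invent. Math. 181 (2010), 467--540.

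\bibitem{Polya} G. P\'olya, \emph{On the eigenvalues of vibrating membranes}, Proc. London Math. Soc. (3) 11 (1961), 419--433.

\bibitem{PNZ} R. E. Prange, R. Narevich and O. Zaitsev, \emph{Quasiclassical surface of section perturbation theory}, Phys. Rev. E 59 (1999), 1694.

\bibitem{Richards} I. Richards, \emph{On the gaps between numbers which are sums of two squares}, Adv. Math. 46 (1982), 1--2.

\bibitem{RW} Z. Rudnick and I. Wigman, \emph{On the Robin spectrum for the equilateral triangle}, J. Phys. A 55 (2022); arXiv:2201.01117.

\bibitem{Zaitsev} O. Zaitsev, \emph{Semiclassical surface of section perturbation theory}, arXiv:nlin/0101002.

\end{thebibliography}

\end{document}
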